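\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\title[Fujita-type freeness for vector bundles]{Fujita-type freeness for ample and spanned vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Nqklt}{Nqklt}
\DeclareMathOperator{\Nklt}{Nklt}
\DeclareMathOperator{\Div}{div}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{step}{Step}
\newtheorem{case}{Case}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Let $E$ be an ample and spanned vector bundle of rank $r\geq 2$ on a projective manifold $X$ of dimension $n$. We prove that $|K_X+m\det E|$ is basepoint-free if $(m-1)r\geq n-1$. This bound on $m$ is optimal when $n\equiv 0,1 \pmod r$, in particular in rank two, and is within one of the optimal bound in all other cases. It also holds for quasi-log canonical pairs.
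\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Fujita's freeness conjecture asserts that $|K_X+mL|$ is basepoint-free for $m\geq n+1$ when $L$ is an ample divisor on a projective manifold $X$ of dimension $n$. A quadratic bound is due to Angehrn and Siu \cite{angehrn-siu} and a linear one to Han \cite{han}, and a proof of the conjecture is given in the recent preprint \cite{openai}.

When $L$ is the determinant of an ample vector bundle $E$ of rank $r$, one expects that the bound can be divided by $r$. For nefness this follows from Mori's cone theorem, and the borderline cases have been classified (see \cite{ye-zhang}, \cite{abw}, and \cite{ishihara}). For freeness, ampleness of $E$ is not enough (see Example \ref{ex-sharp}), and it is natural to assume that $E$ is also {\em spanned}, that is, generated by global sections. Adjoint bundles under this assumption were studied by Lanteri, Palleschi, and Sommese \cite{lps} in rank one. Lanteri and Maeda \cite{lanteri-maeda} asked when $K_X+\det E$ is spanned and gave the answer for surfaces. In arbitrary dimension the expected statement is the following.

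\begin{conj}[Fujita-type freeness for vector bundles]\label{conj}
Let $E$ be an ample and spanned vector bundle of rank $r$ on a smooth projective variety $X$ of dimension $n$. If $mr\geq n+1$, then $|K_X+m\det E|$ is basepoint-free.
\end{conj}

The conjecture holds for $r=1$ by Castelnuovo--Mumford regularity and for $n=2$ by \cite{lanteri-maeda}. It also holds when $E$ is very ample, since the Seshadri constants of $\det E$ are then at least $r$ (compare \cite{bss}). For a general ample and spanned bundle, the results on line bundles give freeness for $m\geq n+1$, whatever the rank. The theorems of de Cataldo \cite{decataldo} and Su--Yang \cite{su-yang} on adjoint vector bundles likewise need a twist that grows with $n$. We know of no bound in the literature that holds in every dimension and decreases with the rank.

We prove such a bound. It allows several bundles of different ranks, and $X$ may be highly singular or reducible.

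\begin{thm}[Theorem \ref{thm-main3}]\label{thm-main}
Let $[X,\omega]$ be a projective quasi-log canonical pair of dimension $n\geq 1$. Let $E_1,\dots,E_m$ be ample and spanned vector bundles on $X$ whose ranks $r_1,\dots,r_m\geq 1$ satisfy
\begin{equation}\label{eq-rank}
\sum_{j=1}^m r_j\geq n+1\qquad\text{and}\qquad \sum_{j=1}^m\frac{r_j}{n+r_j-1}\geq 1.
\end{equation}
Let $M$ be a Cartier divisor such that $M-\omega-\sum_j\det E_j$ is nef. Then $|M|$ is basepoint-free.
\end{thm}

For line bundles, \eqref{eq-rank} is the classical condition $m\geq n+1$. For two bundles, the second inequality reads $r_1r_2\geq (n-1)^2$. When all the bundles are equal, we obtain the following.

\begin{cor}\label{cor-slc}
Let $(X,\Delta)$ be a projective semi-log canonical pair of dimension $n\geq 1$ and let $E$ be an ample and spanned vector bundle of rank $r\geq 2$ on $X$. Let $M$ be a Cartier divisor such that $M-(K_X+\Delta)-m\det E$ is nef for an integer $m$ with
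$$
(m-1)r\geq n-1.
$$
Then $|M|$ is basepoint-free. In particular, if $X$ is smooth and $r\geq n-1$, then $|K_X+2\det E|$ is basepoint-free.
\end{cor}

\begin{cor}\label{cor-conj}
Let $r\geq 2$.
\begin{itemize}
\item[(i)] Conjecture \ref{conj} is true if $n\equiv 0$ or $1\pmod r$. In particular, it is true for bundles of rank two in every dimension.
\item[(ii)] For all $n$ and $r$, Conjecture \ref{conj} is true for every $m>\lceil (n+1)/r\rceil$.
\end{itemize}
\end{cor}

We do not prove Conjecture \ref{conj} in full. When $n\not\equiv 0,1\pmod r$, our method leaves the single value $m=\lceil (n+1)/r\rceil$ undecided. This includes the case $m=1$, $r\geq n+1$, for $n\geq 3$.

Theorem \ref{thm-main} is deduced from the following statement on normal pairs. The point is that $\varepsilon$ does not depend on the boundary $\Delta$.

\begin{thm}[Theorem \ref{thm-tech3}]\label{thm-tech}
Let $X$ be a normal projective irreducible variety of dimension $n\geq 1$, let $A$ be a very ample divisor on $X$, and let $E_1,\dots,E_m$ be ample and spanned vector bundles satisfying \eqref{eq-rank}. Then there is $\varepsilon>0$ with the following property. Let $(X,\Delta)$ be a pair that is klt near a closed point $P$, and let $M$ be a Cartier divisor such that
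$$
M-(K_X+\Delta)-\sum_j\det E_j+\varepsilon A
$$
is nef. Then some $s\in H^0(X,\mathcal J(X,\Delta)\otimes\mathcal O_X(M))$ satisfies $s(P)\neq 0$.
\end{thm}

Here is the idea of the proof. We work on the fiber product $Y$ of the projective bundles $\mathbb P(E_j)$ over $X$. The $j$th factor contributes $r_j$ times its tautological class $\xi_j$ to the positivity of the adjoint divisor. As in \cite{angehrn-siu} (see also \cite[Section 6]{kollar}), we cut down a log canonical center $\Gamma\subset Y$ by limits of divisors that are singular over a general point of its image, until $\Gamma$ lies over $P$. We use no volume estimates, and all our divisors come from a fixed $(n+r_j)$-dimensional space $V_j$ of sections of $E_j$.

If the image of $\Gamma$ in $X$ has dimension $t$, then ampleness provides $t$ elements of $V_j$ that vanish on a general fiber of $\Gamma$ and are linearly independent on $\Gamma$. All $m$ factors act on the same fiber. So it is enough to use these sections with weights $u_j$ such that $\sum_ju_j>1$. After each cut we discard the divisors that do not contain the new center. The sections that remain are linearly independent and have a common zero. Hence, however many cuts we make, at most $n+r_j-1$ of them come from $V_j$. This is the origin of the fractions in \eqref{eq-rank}. To pass from Theorem \ref{thm-tech} to Theorem \ref{thm-main}, we use the reduction of Fujino and Liu \cite{fujino-liu} from quasi-log canonical pairs to normal pairs.

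Everything is defined over $\mathbb C$. A variety is a reduced separated scheme of finite type, and points are closed. We write $\mathbb P(E)$ for the space of one-dimensional quotients of $E$, and we use additive notation for line bundles. For the terminology of the minimal model program we refer to \cite{fujino-foundations}.

\section{Preliminaries}\label{sec2}

We first state the known results that we use. Then we fix the notation for the fiber product and prove two lemmas about it.

\begin{defn}[Pairs]\label{def-pair}
A {\em pair} $(Y,B)$ consists of a normal irreducible variety $Y$ and an effective $\mathbb R$-divisor $B$ such that $K_Y+B$ is $\mathbb R$-Cartier. Let $f\colon Y'\to Y$ be a log resolution and write $K_{Y'}+B'=f^*(K_Y+B)$. The {\em multiplier ideal} of the pair is $\mathcal J(Y,B)=f_*\mathcal O_{Y'}(-\lfloor B'\rfloor)$. It defines a closed subscheme $\Nklt(Y,B)$, whose support is the locus where $(Y,B)$ is not klt. An {\em lc center} of $(Y,B)$ is the image $\Gamma\subset Y$ of a divisor over $Y$ with discrepancy $-1$, provided that $(Y,B)$ is log canonical (lc, for short) at the generic point of $\Gamma$.
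\end{defn}

\begin{thm}\label{thm-standard}
Let $(Y,B)$ be a pair.
\begin{itemize}
\item[(i)] {\em (\cite[Theorem 9.1]{fujino-funda}).} If $(Y,B)$ is lc, then the intersection of two lc centers is a union of lc centers.
\item[(ii)] {\em (Inversion of adjunction, \cite{kawakita}).} Let $S$ be a normal Cartier prime divisor on $Y$ that is not a component of $B$. If $(S,B|_S)$ is lc, then $(Y,S+B)$ is lc near $S$.
\item[(iii)] {\em (Nadel vanishing, \cite[Section 3.4]{fujino-foundations}).} If $Y$ is projective, $L$ is Cartier, and $L-(K_Y+B)$ is ample, then $H^1(Y,\mathcal J(Y,B)\otimes\mathcal O_Y(L))=0$.
\end{itemize}
\end{thm}

\begin{defn}[Quasi-log canonical pairs]\label{def-qlc}
Let $X$ be a variety and let $\omega$ be an $\mathbb R$-line bundle on $X$. A {\em quasi-log canonical} structure on $[X,\omega]$ is given by a proper morphism $f\colon (Z,B_Z)\to X$ from a globally embedded simple normal crossing pair with the following properties: the coefficients of $B_Z$ are at most one, $f^*\omega\sim_{\mathbb R}K_Z+B_Z$, and the natural map $\mathcal O_X\to f_*\mathcal O_Z(\lceil -(B_Z^{<1})\rceil)$ is an isomorphism. The images of the strata of $(Z,B_Z)$ are the {\em qlc strata}. We denote by $\Nqklt(X,\omega)$ the reduced union of the qlc strata that are not irreducible components of $X$. See \cite[Chapter 6]{fujino-foundations}.
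\end{defn}

A projective semi-log canonical pair $(X,\Delta)$ gives a quasi-log canonical pair $[X,K_X+\Delta]$ by \cite[Theorem 1.2]{fujino-slc}. Apart from this, we need only the next three theorems.

\begin{thm}[{\cite[Theorem 6.3.5]{fujino-foundations}}]\label{thm-adj}
Let $W$ be a qlc stratum of a projective quasi-log canonical pair $[X,\omega]$. Then $[W,\omega|_W]$ is quasi-log canonical, and its qlc strata are the qlc strata of $[X,\omega]$ contained in $W$. If $M$ is Cartier and $M-\omega$ is ample, then $H^0(X,\mathcal O_X(M))\to H^0(W,\mathcal O_W(M))$ is surjective.
\end{thm}

\begin{thm}[{\cite[Theorem 1.1]{fujino-liu-normal}}]\label{thm-normal}
Let $[W,\omega]$ be an irreducible quasi-log canonical pair with normalization $\nu\colon\widetilde W\to W$. Then $[\widetilde W,\nu^*\omega]$ is quasi-log canonical, $\Nqklt(\widetilde W,\nu^*\omega)=\nu^{-1}(\Nqklt(W,\omega))$ as sets, and
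$$
\nu_*\mathcal I_{\Nqklt(\widetilde W,\nu^*\omega)}=\mathcal I_{\Nqklt(W,\omega)}.
$$
\end{thm}

\begin{thm}[{\cite{fujino-slc-trivial}; see \cite[Theorem 2.12]{fujino-liu}}]\label{thm-cbf}
Let $[X,\omega]$ be a quasi-log canonical pair with $X$ normal, projective, and irreducible. Then there is a resolution $p\colon X'\to X$ with $X'$ projective such that $p^*\omega=K_{X'}+B'+N'$, where $N'$ is nef, $B'$ has simple normal crossing support and coefficients at most one, $p_*B'\geq 0$, and $p(B'^{=1})=\Nqklt(X,\omega)$.
\end{thm}

The next lemma is the perturbation argument from the proof of \cite[Theorem 3.2]{fujino-liu}. It is written there for surfaces, so we repeat it.

\begin{lem}\label{lem-boundary}
Let $[X,\omega]$ be as in Theorem \ref{thm-cbf}, let $A$ be an ample divisor on $X$, and let $\varepsilon>0$. Then there is a pair $(X,\Delta)$ such that $K_X+\Delta\sim_{\mathbb R}\omega+\varepsilon A$ and $\Supp\Nklt(X,\Delta)=\Nqklt(X,\omega)$.
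\end{lem}

\begin{proof}
Write $p^*A\sim_{\mathbb Q}A'+F$ with $A'$ ample and $F\geq 0$. For small $\lambda\in(0,\varepsilon)$, the sub pair $(X',B'+\lambda F)$ is sub klt outside $\Supp B'^{=1}$. The divisor $N'+(\varepsilon-\lambda)p^*A+\lambda A'$ is ample. Hence it is $\mathbb R$-linearly equivalent to some $G\geq 0$ such that $(X',B'+\lambda F+G)$ is still sub klt outside $\Supp B'^{=1}$. Set $\Delta=p_*(B'+\lambda F+G)\geq 0$. Since $K_{X'}+B'+\lambda F+G\sim_{\mathbb R}p^*(\omega+\varepsilon A)$, we have $K_X+\Delta\sim_{\mathbb R}\omega+\varepsilon A$ and $K_{X'}+B'+\lambda F+G=p^*(K_X+\Delta)$. So the non-klt locus of $(X,\Delta)$ is $p(B'^{=1})$.
\end{proof}

\begin{nota}\label{nota}
Let $X$ be a normal projective irreducible variety of dimension $n\geq 1$, and let $E_1,\dots,E_m$ be ample and spanned vector bundles on $X$ of ranks $r_1,\dots,r_m$. Set
$$
n_j=n+r_j-1=\dim\mathbb P(E_j).
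$$
Since $\mathcal O_{\mathbb P(E_j)}(1)$ is ample and spanned, we can fix a subspace $V_j\subset H^0(X,E_j)$ of dimension $n_j+1$ that generates $E_j$. It defines a finite morphism
$$
\varphi_j\colon\mathbb P(E_j)\to\mathbb P(V_j),
$$
which embeds each fiber of $\mathbb P(E_j)\to X$ as a linear subspace. Let
$$
\pi\colon Y=\mathbb P(E_1)\times_X\cdots\times_X\mathbb P(E_m)\to X,
$$
and write $Y_z=\pi^{-1}(z)$ for $z\in X$. The morphism $\pi$ is smooth, and $\pi_*\mathcal O_Y=\mathcal O_X$. Let $\xi_j$ be the pullback of $\mathcal O_{\mathbb P(E_j)}(1)$ to $Y$. Each $\xi_j$ is nef, $\sum_jb_j\xi_j$ is ample if all $b_j$ are positive, and
\begin{equation}\label{eq-canonical}
K_{Y/X}\sim\sum_j(\pi^*\det E_j-r_j\xi_j).
\end{equation}

A nonzero $h\in V_j$ defines an effective Cartier divisor $\Div(h)\sim\xi_j$ on $Y$. For an irreducible closed subvariety $\Gamma\subset Y$, we set
$$
V_j(\Gamma)=\{h\in V_j\mid h|_\Gamma=0\},\qquad d_j(\Gamma)=n_j-\dim V_j(\Gamma).
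$$
Thus $d_j(\Gamma)\geq 0$ is the dimension of the linear span of the image of $\Gamma$ in $\mathbb P(V_j)$. The spaces $V_j(Y_z)$ are the fibers of the rank $n$ vector bundle
$$
\mathcal K_j=\ker(V_j\otimes\mathcal O_X\to E_j).
$$
\end{nota}

\begin{lem}\label{lem-rank}
Let $\Gamma\subset Y$ be an irreducible closed subvariety, and let $T=\pi(\Gamma)$. For general $z\in T$, the image of $V_j(Y_z)$ in $V_j/V_j(\Gamma)$ has dimension at least $\dim T$.
\end{lem}

\begin{proof}
Let $e(z)$ be the dimension of this image. It takes a constant value $e$ on a dense open subset of $T$. Consider the linear subspace $\Lambda=\mathbb P(V_j/V_j(\Gamma))\subset\mathbb P(V_j)$, which has dimension $d_j(\Gamma)$, and put $Z=\varphi_j^{-1}(\Lambda)$. Since $\varphi_j$ is finite, $\dim Z\leq d_j(\Gamma)$. The fiber of $Z$ over $z\in T$ is nonempty, because $Z$ contains the image of $\Gamma$. It is mapped isomorphically onto the projective space of $V_j/(V_j(\Gamma)+V_j(Y_z))$, so it has dimension $d_j(\Gamma)-e(z)$. Therefore $\dim T+d_j(\Gamma)-e\leq\dim Z\leq d_j(\Gamma)$.
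\end{proof}

The last lemma of this section is a relative form of the semicontinuity argument of \cite{angehrn-siu}.

\begin{lem}\label{lem-limit}
Let $(Y,B)$ be a pair and let $\Gamma$ be either $Y$ or an lc center of $(Y,B)$. Assume that $T=\pi(\Gamma)$ has dimension $t\geq 1$. Then there is a dense open subset $T^\circ\subset T$ with the following property.

Let $C$ be a smooth irreducible curve with a point $0$, and let $\gamma\colon C\to T$ be a morphism with $\gamma(C\setminus\{0\})\subset T^\circ$. Let $H_1,\dots,H_k$ be effective Cartier divisors on $Y\times C$ containing no fiber $Y\times\{\tau\}$, and assume that their restrictions $H_i(\tau)$ to these fibers contain $\Gamma\cap Y_{\gamma(\tau)}$ for all $\tau\neq 0$. Let $a_1,\dots,a_k>0$ satisfy $\sum_ia_i>t$. Then $(Y,B+\sum_ia_iH_i(0))$ is not lc at some point of $\Gamma\cap Y_{\gamma(0)}$.
\end{lem}

\begin{proof}
Suppose first that $\Gamma$ is an lc center. Take a log resolution $f\colon Y'\to Y$, write $K_{Y'}+B'=f^*(K_Y+B)$, and arrange that $B'$ has a component $F$ of coefficient one with $f(F)=\Gamma$. By generic smoothness there is a dense open subset $F^\circ\subset F$ that meets no other component of $B'$ and is smooth over the smooth locus of $T$. Let $T^\circ$ be its image in $T$.

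For $\tau\neq 0$, let $S$ be a component of the fiber of $F^\circ$ over $\gamma(\tau)$. It is smooth of codimension $t+1$ in $Y'$, and $f(S)\subset\Gamma\cap Y_{\gamma(\tau)}$. Thus every $f^*H_i(\tau)$ contains $S$. Blowing up the generic point of $S$, we obtain a divisor whose discrepancy with respect to $(Y,B+\sum_ia_iH_i(\tau))$ is at most
$$
t-1-\sum_ia_i<-1.
$$
If $\Gamma=Y$, let $T^\circ$ be the intersection of the smooth locus of $X$ with $\pi(Y\setminus\Supp B)$. Blowing up the generic point of $Y_{\gamma(\tau)}$ gives the same bound. In both cases,
\begin{equation}\label{eq-nonlc}
\Bigl(Y,B+\sum_ia_iH_i(\tau)\Bigr)\text{ is not lc at some point of }\Gamma\cap Y_{\gamma(\tau)}
\end{equation}
for every $\tau\neq 0$.

Assume that \eqref{eq-nonlc} fails for $\tau=0$. By Theorem \ref{thm-standard} (ii), the pair $(Y\times C,B\times C+\sum_ia_iH_i)$ is lc on an open neighborhood $\Omega$ of $(\Gamma\cap Y_{\gamma(0)})\times\{0\}$. The set $\{(y,\tau)\in\Gamma\times C\mid\pi(y)=\gamma(\tau)\}$ is proper over $C$. Hence its fiber over a general $\tau$ is contained in $\Omega$. The restriction of an lc pair to a general fiber over $C$ is lc. This contradicts \eqref{eq-nonlc}.
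\end{proof}

\section{Proof}\label{sec3}

We keep Notation \ref{nota} until the end of the proof of Theorem \ref{thm-tech3}. We begin by showing that an lc center can be moved into a given fiber of $\pi$ at a cost controlled by its linear spans.

\begin{prop}\label{prop-cut}
Let $P\in X$, and let $u_1,\dots,u_m$ be positive real numbers with $\sum_ju_j>1$. Let $\Gamma$ be an lc center of a pair $(Y,B)$. Assume that $\Gamma\cap Y_P\neq\emptyset$ and that $(Y,B)$ is lc near $\Gamma\cap Y_P$. Then there are an effective $\mathbb R$-Cartier divisor
$$
D\sim_{\mathbb R}\sum_ja_j\xi_j\qquad\text{with}\quad 0\leq a_j\leq u_jd_j(\Gamma)
$$
and an lc center $\Gamma_0\subset Y_P$ of $(Y,B+D)$ such that $(Y,B+D)$ is lc near $\Gamma_0$.
\end{prop}

\begin{proof}
We use induction on $\dim\Gamma$. If $\Gamma\subset Y_P$, we take $D=0$ and $\Gamma_0=\Gamma$. So assume that $T=\pi(\Gamma)$ has dimension $t\geq 1$. Choose a dense open subset $T^\circ\subset T$ on which the conclusion of Lemma \ref{lem-rank} holds for all $j$ and which is as in Lemma \ref{lem-limit}. Choose a smooth pointed curve $(C,0)$ and a morphism $\gamma\colon C\to T$ with $\gamma(0)=P$ and $\gamma(C\setminus\{0\})\subset T^\circ$. We will shrink $C$ around $0$ when necessary.

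Put $U_j=V_j/V_j(\Gamma)$. By Lemma \ref{lem-rank}, the image of $\gamma^*\mathcal K_j\to U_j\otimes\mathcal O_C$ contains a subsheaf of rank $t$. The saturation of this subsheaf in $U_j\otimes\mathcal O_C$ is a subbundle. Take a frame of it near $0$ and lift the frame by a linear splitting of $V_j\to U_j$. After shrinking $C$, we obtain morphisms $h_{j,1},\dots,h_{j,t}\colon C\to V_j$ such that:
\begin{itemize}
\item[(a)] for every $\tau\in C$, including $\tau=0$, the sections $h_{j,1}(\tau),\dots,h_{j,t}(\tau)$ are linearly independent modulo $V_j(\Gamma)$;
\item[(b)] for $\tau\neq 0$, they belong to $V_j(Y_{\gamma(\tau)})+V_j(\Gamma)$, and so they vanish on $\Gamma\cap Y_{\gamma(\tau)}$.
\end{itemize}
Set $H_{j,i}=\Div(h_{j,i}(0))$ and
$$
G=\sum_{j=1}^m\sum_{i=1}^tu_jH_{j,i}.
$$
The sum of all the weights is $t\sum_ju_j>t$. By (b) and Lemma \ref{lem-limit}, the pair $(Y,B+G)$ is not lc at some point of $\Gamma\cap Y_P$.

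Let $c\in[0,1)$ be the largest number such that $(Y,B+cG)$ is lc near $\Gamma\cap Y_P$. Computing $c$ on a log resolution, we find an lc center $Z\subset\Supp G$ of $(Y,B+cG)$ that meets $\Gamma\cap Y_P$. By (a), $\Gamma$ is not contained in $\Supp G$. Hence $\Gamma$ is also an lc center of $(Y,B+cG)$, and $\Gamma\not\subset Z$. We apply Theorem \ref{thm-standard} (i) on the open set where $(Y,B+cG)$ is lc. It gives an lc center $\Gamma'\subset\Gamma\cap Z$ of $(Y,B+cG)$ that meets $Y_P$. In particular, $\dim\Gamma'<\dim\Gamma$.

Now we discard the divisors that do not contain $\Gamma'$. Put
$$
D'=\sum_{H_{j,i}\supset\Gamma'}cu_jH_{j,i},\qquad k_j=\#\{i\mid H_{j,i}\supset\Gamma'\}.
$$
Since $D'\leq cG$, the pair $(Y,B+D')$ is lc near $\Gamma'\cap Y_P$. Since $D'=cG$ near the generic point of $\Gamma'$, the subvariety $\Gamma'$ is an lc center of $(Y,B+D')$. The $k_j$ sections retained from $V_j$ lie in $V_j(\Gamma')$, and by (a) they are linearly independent modulo the subspace $V_j(\Gamma)\subset V_j(\Gamma')$. Therefore
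$$
d_j(\Gamma')\leq d_j(\Gamma)-k_j.
$$
The induction hypothesis for $(Y,B+D')$ and $\Gamma'$ gives a center $\Gamma_0$ and a divisor $D''\sim_{\mathbb R}\sum_ja''_j\xi_j$ with $0\leq a''_j\leq u_jd_j(\Gamma')$. Then $D=D'+D''$ is as required, because
$$
cu_jk_j+a''_j\leq u_j(k_j+d_j(\Gamma'))\leq u_jd_j(\Gamma).\qedhere
$$
\end{proof}

If the second inequality in \eqref{eq-rank} is an equality, there is no room to choose the weights $u_j$ directly. We gain the necessary room by making the first cut separately.

\begin{thm}[Theorem \ref{thm-tech}]\label{thm-tech3}
In Notation \ref{nota}, assume \eqref{eq-rank}, and let $A$ be a very ample divisor on $X$. Then there is $\varepsilon>0$ with the following property. If $(X,\Delta)$ is a pair that is klt near a point $P$, and $M$ is a Cartier divisor such that $M-(K_X+\Delta)-\sum_j\det E_j+\varepsilon A$ is nef, then some $s\in H^0(X,\mathcal J(X,\Delta)\otimes\mathcal O_X(M))$ satisfies $s(P)\neq 0$.
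\end{thm}

\begin{proof}
We choose $\varepsilon$ in Step \ref{step1}, construct a singular divisor on $Y$ in Step \ref{step2}, and produce the section in Step \ref{step3}.

\begin{step}\label{step1}
Put $\sigma=\sum_jr_j/n_j\geq 1$ and $w_j=r_j/(\sigma n_j)$. Then
\begin{equation}\label{eq-w}
\sum_jw_j=1\qquad\text{and}\qquad w_jn_j\leq r_j.
\end{equation}
We claim that
$$
R=\sum_j(r_j-nw_j)\xi_j
$$
is ample. The coefficient of $\xi_j$ is nonnegative, and it is positive if $\sigma>1$ or $r_j\geq 2$. This proves the claim when $\sigma>1$. Suppose that $\sigma=1$. If all $r_j$ were equal to one, we would have $\sum_jr_j=m=n$, contrary to \eqref{eq-rank}. So $Y$ is the fiber product of the nonempty collection of those $\mathbb P(E_j)$ with $r_j\geq 2$. The corresponding part of $R$ is ample and the rest is nef, which proves the claim.

Fix $\eta$ with $0<\eta<1/(2n+1)$ such that $R-(2n+2)\eta\,\pi^*A$ is ample. Set
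$$
w=\min_jw_j,\qquad N=\max_jn_j,\qquad\delta=\frac{\eta w}{2N}.
$$
Finally, fix $\varepsilon$ with $0<\varepsilon\leq\eta$ such that
\begin{equation}\label{eq-eps}
\frac{\delta}{m}\sum_j\xi_j-\varepsilon\pi^*A\quad\text{is ample}.
\end{equation}
None of these numbers depends on $\Delta$, $P$, or $M$.
\end{step}

\begin{step}\label{step2}
Let $\Delta$, $P$, and $M$ be as in the statement, and put $\Delta_Y=\pi^*\Delta$. Since $\pi$ is smooth, $(Y,\Delta_Y)$ is a pair with $\mathcal J(Y,\Delta_Y)=\mathcal J(X,\Delta)\cdot\mathcal O_Y$. In particular, it is klt near $Y_P$. Put $L=\pi^*M-(K_Y+\Delta_Y)$. By \eqref{eq-canonical} and the assumption on $M$,
\begin{equation}\label{eq-L}
L-\Bigl(\sum_jr_j\xi_j-\varepsilon\pi^*A\Bigr)\quad\text{is nef}.
\end{equation}
In this step we construct an effective $\mathbb R$-Cartier divisor $D$ on $Y$ such that:
\begin{itemize}
\item[(A)] $L-D$ is ample;
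\item[(B)] $\Nklt(Y,\Delta_Y+D)$ is a disjoint union of closed subschemes $Z_1$ and $Z_2$ with $\emptyset\neq\Supp Z_1\subset Y_P$.
\end{itemize}
Take a basis $g_{j,1},\dots,g_{j,n}$ of $V_j(Y_P)$ for each $j$, and set
$$
G=\sum_{j=1}^m\sum_{i=1}^nw_j\Div(g_{j,i})\sim_{\mathbb R}\sum_jnw_j\xi_j.
$$

\begin{case}\label{case1}
Assume that $(Y,\Delta_Y+(1-\eta)G)$ is lc near $Y_P$. Then the pair $(Y,\Delta_Y+(1-2\eta)G)$ is klt on an open neighborhood $U$ of $Y_P$. Let $A_0$ be a general member of $|A|$ through $P$, and put
$$
D=(1-2\eta)G+(2n+1)\eta\,\pi^*A_0.
$$
By \eqref{eq-L}, $L-D$ is the sum of $R-((2n+1)\eta+\varepsilon)\pi^*A$ and a nef divisor. So (A) holds.

The members of $|A|$ through $P$ have no other common point, and $(2n+1)\eta<1$. By Bertini's theorem, $(Y,\Delta_Y+D)$ is klt on $U\setminus Y_P$. To prove (B), it remains to see that this pair is not klt at some point of $Y_P$.

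We apply Lemma \ref{lem-limit} with $B=\Delta_Y$ and $\Gamma=Y$. Let $\gamma\colon C\to X$ be a curve as in that lemma with $\gamma(0)=P$. After shrinking $C$, each $g_{j,i}$ extends to a nowhere vanishing section of $\gamma^*\mathcal K_j$. Similarly, $A_0$ extends to a family of members of $|A|$ passing through $\gamma(\tau)$. The resulting divisors on $Y$ contain $Y_{\gamma(\tau)}$. By \eqref{eq-w}, the sum of their weights in $D$ is
$$
(1-2\eta)n+(2n+1)\eta=n+\eta>n.
$$
Hence $(Y,\Delta_Y+D)$ is not lc at some point of $Y_P$, and (B) follows.
\end{case}

\begin{case}\label{case2}
Assume that $(Y,\Delta_Y+(1-\eta)G)$ is not lc at some point of $Y_P$. Let $c<1-\eta$ be the largest number such that $(Y,\Delta_Y+cG)$ is lc near $Y_P$. This pair has an lc center $\Gamma$ that meets $Y_P$. Put
$$
D_1=\sum_{g_{j,i}\in V_j(\Gamma)}cw_j\Div(g_{j,i}),\qquad k_j=\#\{i\mid g_{j,i}\in V_j(\Gamma)\}.
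$$
Then $(Y,\Delta_Y+D_1)$ is lc near $Y_P$, it has $\Gamma$ as an lc center, and
\begin{equation}\label{eq-kd}
k_j+d_j(\Gamma)\leq n_j\qquad\text{for all }j.
\end{equation}
Since $(Y,\Delta_Y)$ is klt near $Y_P$, there is an index $l$ with $k_l\geq 1$. Set
$$
u_l=w_l+\delta,\qquad u_j=w_j-\frac{\delta}{m}\quad\text{for }j\neq l.
$$
These numbers are positive, and their sum is $1+\delta/m$. Proposition \ref{prop-cut}, applied to $(Y,\Delta_Y+D_1)$ and $\Gamma$, gives a divisor $D_2$ and a center $\Gamma_0\subset Y_P$. Put $D_3=D_1+D_2$. Then $D_3\sim_{\mathbb R}\sum_jb_j\xi_j$ with
$$
0\leq b_j\leq(1-\eta)w_jk_j+u_jd_j(\Gamma).
$$

For $j\neq l$ we have $(1-\eta)w_j\leq u_j$, because $\delta/m\leq\eta w$. So \eqref{eq-kd} and \eqref{eq-w} give
$$
b_j\leq u_jn_j\leq r_j-\frac{\delta}{m}.
$$
For $j=l$ we use $k_l\geq 1$ and $\eta w=2N\delta$ to get
$$
b_l\leq w_ln_l-\eta w_lk_l+\delta d_l(\Gamma)\leq r_l-2N\delta+N\delta\leq r_l-\frac{\delta}{m}.
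$$
By \eqref{eq-L} and \eqref{eq-eps}, it follows that $L-D_3$ is ample.

It remains to isolate $\Gamma_0$. Let $F$ be a divisor over $Y$ with center $\Gamma_0$ and discrepancy $-1$ with respect to $(Y,\Delta_Y+D_3)$. Let $H$ be an ample Cartier divisor such that $\mathcal I_{\Gamma_0}\otimes\mathcal O_Y(H)$ is spanned. Choose $\beta\in(0,1)$ such that $L-D_3-\beta H$ is ample, and then choose $\alpha\in(0,1)$ with $\alpha\mult_FD_3<\beta$. Let $H_0$ be a general member of $|H|$ containing $\Gamma_0$, and put
$$
D=(1-\alpha)D_3+\beta H_0.
$$
Since $D_3$ is nef, (A) holds. The pair $(Y,\Delta_Y+(1-\alpha)D_3)$ is klt on an open neighborhood $U$ of $\Gamma_0$. By Bertini's theorem, $(Y,\Delta_Y+D)$ is klt on $U\setminus\Gamma_0$. On the other hand, $\mult_FH_0\geq 1$, so the discrepancy of $F$ with respect to $(Y,\Delta_Y+D)$ is less than $-1$. Thus $\Gamma_0$ is a connected component of the non-klt locus, and (B) holds.
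\end{case}
\end{step}

\begin{step}\label{step3}
By (A) and Theorem \ref{thm-standard} (iii), the restriction map
$$
H^0(Y,\mathcal O_Y(\pi^*M))\to H^0(Z_1,\mathcal O_{Z_1}(\pi^*M))\oplus H^0(Z_2,\mathcal O_{Z_2}(\pi^*M))
$$
is surjective. The line bundle $\mathcal O_Y(\pi^*M)$ is trivial near $Y_P$, so it has a nowhere vanishing section on $Z_1$. We lift this section, together with the zero section on $Z_2$, to $Y$. Since $\pi_*\mathcal O_Y=\mathcal O_X$, the lift equals $\pi^*s$ for some $s\in H^0(X,\mathcal O_X(M))$. As $Z_1$ is nonempty and lies over $P$, we have $s(P)\neq 0$.

The scheme $\Nklt(Y,\Delta_Y)$ is a closed subscheme of $\Nklt(Y,\Delta_Y+D)$ and does not meet $Y_P$. Hence it is a closed subscheme of $Z_2$. Therefore $\pi^*s$ is a section of $(\mathcal J(X,\Delta)\cdot\mathcal O_Y)\otimes\mathcal O_Y(\pi^*M)$. Since $\pi$ is faithfully flat, $s$ is a section of $\mathcal J(X,\Delta)\otimes\mathcal O_X(M)$.
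\end{step}
This proves the theorem.
\end{proof}

We now turn to quasi-log canonical pairs, following the reduction in \cite{fujino-liu}.

\begin{thm}[Theorem \ref{thm-main}]\label{thm-main3}
Let $[X,\omega]$ be a projective quasi-log canonical pair of dimension $n\geq 1$, and let $E_1,\dots,E_m$ be ample and spanned vector bundles on $X$ satisfying \eqref{eq-rank}. If $M$ is a Cartier divisor such that $M-\omega-\sum_j\det E_j$ is nef, then $|M|$ is basepoint-free.
\end{thm}

\begin{proof}
Fix a point $P\in X$, and let $W$ be a minimal qlc stratum through $P$. Since $M-\omega$ is ample, Theorem \ref{thm-adj} shows that it is enough to find a section of $\mathcal O_W(M)$ that does not vanish at $P$. This is clear if $W=\{P\}$, so assume that $\dim W\geq 1$. Both inequalities in \eqref{eq-rank} remain true when $n$ is replaced by $\dim W$. The pair $[W,\omega|_W]$ is quasi-log canonical, and $P\notin\Nqklt(W,\omega|_W)$ by the minimality of $W$.

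Let $\nu\colon\widetilde W\to W$ be the normalization, put $\widetilde\omega=\nu^*(\omega|_W)$, and take a point $\widetilde P$ over $P$. By Theorem \ref{thm-normal}, $[\widetilde W,\widetilde\omega]$ is quasi-log canonical and $\widetilde P\notin\Nqklt(\widetilde W,\widetilde\omega)$. The bundles $\nu^*E_j$ are ample and spanned. Fix a very ample divisor $A$ on $\widetilde W$, and let $\varepsilon$ be the number given by Theorem \ref{thm-tech3} for $\widetilde W$, $A$, and the $\nu^*E_j$.

By Lemma \ref{lem-boundary}, there is a pair $(\widetilde W,\Delta)$ with $K_{\widetilde W}+\Delta\sim_{\mathbb R}\widetilde\omega+\varepsilon A$ whose non-klt locus is $\Nqklt(\widetilde W,\widetilde\omega)$. This pair is klt near $\widetilde P$, and $\mathcal J(\widetilde W,\Delta)\subset\mathcal I_{\Nqklt(\widetilde W,\widetilde\omega)}$. Moreover,
$$
\nu^*M-(K_{\widetilde W}+\Delta)-\sum_j\det\nu^*E_j+\varepsilon A\sim_{\mathbb R}\nu^*\Bigl(M-\omega-\sum_j\det E_j\Bigr)
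$$
is nef. So Theorem \ref{thm-tech3} gives a section
$$
\widetilde s\in H^0\bigl(\widetilde W,\mathcal I_{\Nqklt(\widetilde W,\widetilde\omega)}\otimes\mathcal O_{\widetilde W}(\nu^*M)\bigr)
$$
with $\widetilde s(\widetilde P)\neq 0$. By Theorem \ref{thm-normal} and the projection formula, $\widetilde s=\nu^*s$ for a section $s$ of $\mathcal O_W(M)$. Then $s(P)\neq 0$.
\end{proof}

The two corollaries follow at once.

\begin{proof}[Proof of Corollary \ref{cor-slc}]
The pair $[X,K_X+\Delta]$ is quasi-log canonical by \cite[Theorem 1.2]{fujino-slc}. The assumption on $m$ and $r$ gives $mr\geq n+r-1\geq n+1$. So \eqref{eq-rank} holds for $E_1=\cdots=E_m=E$, and Theorem \ref{thm-main} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-conj}]
In (i), write $n=kr+a$ with $a\in\{0,1\}$. If $mr\geq n+1$, then $m\geq k+1$, and so $(m-1)r\geq kr\geq n-1$. In (ii), we have $(m-1)r\geq n+1$. In both cases Corollary \ref{cor-slc} applies with $\Delta=0$.
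\end{proof}

Our final example shows that the hypotheses cannot be dropped.

\begin{ex}\label{ex-sharp}
Let $X=\mathbb P^n$ and $E=\mathcal O_{\mathbb P^n}(1)^{\oplus r}$. Then $K_X+m\det E$ has degree $mr-n-1$, and it has no nonzero section if $mr\leq n$. Hence the bound on $m$ in Corollary \ref{cor-slc} is optimal when $n\equiv 0,1\pmod r$, and it exceeds the optimal bound by at most one otherwise.

Next, let $X$ be an elliptic curve and let $E$ be a stable bundle of rank $r\geq 2$ and degree one. Then $E$ is ample by \cite{hartshorne}, and \eqref{eq-rank} holds with $m=1$. However, $K_X+\det E$ has degree one, so it has a base point. Thus Theorem \ref{thm-main} fails for bundles that are ample but not spanned.
\end{ex}

\begin{thebibliography}{99}

\bibitem{abw} M.~Andreatta, E.~Ballico, J.~Wi\'sniewski, Vector bundles and adjunction, Internat. J. Math. {\bf 3} (1992), 331--340.

\bibitem{angehrn-siu} U.~Angehrn, Y.-T.~Siu, Effective freeness and point separation for adjoint bundles, Invent. Math. {\bf 122} (1995), 291--308.

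\bibitem{bss} M.~C.~Beltrametti, M.~Schneider, A.~J.~Sommese, Chern inequalities and spannedness of adjoint bundles, Israel Math. Conf. Proc. {\bf 9} (1996), 97--107.

\bibitem{decataldo} M.~A.~A.~de Cataldo, Effective nonvanishing, effective global generation, arXiv:alg-geom/9708004.

\bibitem{fujino-funda} O.~Fujino, Fundamental theorems for the log minimal model program, Publ. Res. Inst. Math. Sci. {\bf 47} (2011), 727--789.

\bibitem{fujino-slc} O.~Fujino, Fundamental theorems for semi log canonical pairs, Algebr. Geom. {\bf 1} (2014), 194--228.

\bibitem{fujino-foundations} O.~Fujino, {\em Foundations of the minimal model program}, MSJ Memoirs {\bf 35}, Mathematical Society of Japan, 2017.

\bibitem{fujino-slc-trivial} O.~Fujino, Fundamental properties of basic slc-trivial fibrations I, Publ. Res. Inst. Math. Sci. {\bf 58} (2022), 473--526.

\bibitem{fujino-liu-normal} O.~Fujino, H.~Liu, On normalization of quasi-log canonical pairs, Proc. Japan Acad. Ser. A Math. Sci. {\bf 94} (2018), 97--101.

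\bibitem{fujino-liu} O.~Fujino, H.~Liu, Fujita-type freeness for quasi-log canonical curves and surfaces, Kyoto J. Math. {\bf 60} (2020), 1453--1467.

\bibitem{han} J.~Han, A linear bound for Fujita's freeness conjecture, arXiv:2609.01574.

\bibitem{hartshorne} R.~Hartshorne, Ample vector bundles on curves, Nagoya Math. J. {\bf 43} (1971), 73--89.

\bibitem{ishihara} H.~Ishihara, Some adjunction properties of ample vector bundles, arXiv:math/9902113.

\bibitem{kawakita} M.~Kawakita, Inversion of adjunction on log canonicity, Invent. Math. {\bf 167} (2007), 129--133.

\bibitem{kollar} J.~Koll\'ar, Singularities of pairs, {\em Algebraic geometry---Santa Cruz 1995}, Proc. Sympos. Pure Math. {\bf 62}, Part 1, Amer. Math. Soc., 1997, 221--287.

\bibitem{lanteri-maeda} A.~Lanteri, H.~Maeda, Adjoint bundles of ample and spanned vector bundles on algebraic surfaces, J. Reine Angew. Math. {\bf 433} (1992), 181--199.

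\bibitem{lps} A.~Lanteri, M.~Palleschi, A.~J.~Sommese, Very ampleness of $K_X\otimes\mathcal L^{\dim X}$ for ample and spanned line bundles $\mathcal L$, Osaka J. Math. {\bf 26} (1989), 647--664.

\bibitem{openai} OpenAI, Fujita's freeness conjecture, preprint (2026), github.com/openai/math.

\bibitem{su-yang} X.~Su, X.~Yang, Global generation and very ampleness for adjoint linear series, arXiv:1606.02046.

\bibitem{ye-zhang} Y.-G.~Ye, Q.~Zhang, On ample vector bundles whose adjunction bundles are not numerically effective, Duke Math. J. {\bf 60} (1990), 671--687.

\end{thebibliography}

\end{document}
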